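\documentclass[a4paper,12pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\DeclareMathOperator*{\Res}{Res}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\B}{\mathfrak{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\K}{\mathcal{K}}
\allowdisplaybreaks

\title{Blobbed topological recursion of the quartic Kontsevich model:\\ The convergent integral beyond convexity}
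\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that blobbed topological recursion computes the quartic Kontsevich matrix integral to all orders in $1/N$ whenever the parameters of its rational spectral curve are positive. This range contains every positive external matrix at every positive coupling. It extends into the double-well regime, where the action is not convex, and for a scalar external matrix it is the entire one-cut phase. The remainder estimates are uniform in the number of distinct eigenvalues. On the way we derive a closed residue recursion for the forms $\omega_{g,n}$ and the loop equations conjectured by Branahl, Hock and Wulkenhaar in every genus. The place of convexity is taken by an exact sum rule at finite $N$.
\end{abstract}

\noindent\textbf{Keywords:} Matrix models, (Blobbed) Topological recursion, Large-$N$ asymptotics, Wave functions

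\noindent\textbf{MSC Classification:} 14H70, 30E15, 41A60, 60B20

\section{Introduction}

This paper establishes the genus expansion of the \emph{quartic Kontsevich model}
\begin{equation}\label{model}
\int_{H_N}d\Phi\;\exp\Big(-N\Tr\big(E\Phi^2+\tfrac{\lambda}{4}\Phi^4\big)\Big),\qquad \lambda>0,
\end{equation}
as an asymptotic expansion of the integral, without assuming that $\lambda$ is small or that the real diagonal matrix $E$ is positive. Here $H_N$ is the space of Hermitian $N\times N$ matrices. For $E>0$ the Gaussian part is that of Kontsevich \cite{Kon}, and the interaction comes from scalar field theory on noncommutative spaces. Negative eigenvalues of $E$ are natural in that context, because mass renormalisation subtracts a large constant from $E$. They make the action non-convex.

Let $e_1<\dots<e_d$ be the distinct eigenvalues of $E$ and $r_k$ their multiplicities. The planar sector is governed by the rational function
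\begin{equation}\label{R}
R(z)=z-\lambda\sum_{k=1}^d\frac{\varrho_k}{z+\varepsilon_k},\qquad
R(\varepsilon_k)=e_k,\quad \varrho_kR'(\varepsilon_k)=\frac{r_k}{N}.
\end{equation}
We call $E$ \emph{admissible} if these equations have a solution with all $\varepsilon_k,\varrho_k>0$. The spectral curve is
\begin{equation}\label{curve}
x=R(z),\quad y=-R(-z),\quad \omega_{0,1}=y\,dx,\quad
\omega_{0,2}(z,u)=\frac{dz\,du}{(z-u)^2}+\frac{dz\,du}{(z+u)^2}.
\end{equation}
Branahl, Hock and Wulkenhaar \cite{BHW} attached differential forms $\omega_{g,n}$ to the formal genus expansion. Their Main Conjecture says that these forms obey the linear and quadratic loop equations, that is, the \emph{blobbed topological recursion} of Borot and Shadrin \cite{BS}. The polar parts at the ramification points of $x$ are then given by the formula of Eynard and Orantin \cite{EO}, while the remaining parts depend on the model.

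Our main result, Theorem~\ref{main}, states that for every admissible $E$ and all $n,G$ the correlation functions of the integral \eqref{model} satisfy
\begin{equation}\label{intro}
\Omega_{q_1,\dots,q_n}=\sum_{g=0}^{G-1}N^{-2g}\,\Omega^{(g)}_n+O(N^{-2G}).
\end{equation}
The coefficients are values of the $\omega_{g,n}$. These forms are given by a closed recursion and satisfy the Main Conjecture in all genera. The error bound depends on $E$ only through upper and lower bounds for the $\varepsilon_k$, so $d$ may be as large as $N$.

Every $E$ with $e_k>-\sqrt{\lambda r_k/N}$ for all $k$ is admissible. For $d=1$ this condition cannot be improved: below $e_1=-\sqrt\lambda$ the support of the eigenvalues of $\Phi$ splits, and the asymptotics depend on the parity of $N$ \cite{BI}.

\medskip

We recall the earlier work. The function $R$ was found in \cite{GHW,SW}. The Main Conjecture was verified in \cite{BHW} for $\omega_{0,2}$, $\omega_{0,3}$, $\omega_{0,4}$ and $\omega_{1,1}$. Hock and Wulkenhaar proved it for $g=0$ by means of a reflection identity \cite{HW1}, and then for $g\le1$ \cite{HW2}. Recently Hock, Lindner and Wulkenhaar \cite{HLW} constructed a candidate for all genera from equivariant topological recursion and $x$-$y$ duality. They proved a reflection formula for it and matched it with the model for $g\le 1$. All these results concern the coefficients of a formal series.

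For convergent integrals, the case $d=1$ is the one-cut one-matrix model, treated for instance in \cite{BG}. Expansions to all orders for models with several matrices are known at small coupling \cite{MS} and under convexity assumptions \cite{JNP}. We are not aware of an earlier proof of \eqref{intro} for non-scalar $E$ with negative eigenvalues.

\medskip

Section~\ref{sec:setup} writes the integral as a heat transform of a product formula. This observation is close to the oscillator equation of Grosse and Sako \cite{GS} and to the Pfaffian formula of Borot and Wulkenhaar \cite{BW}. Section~\ref{sec:formal} solves the formal model. The shape of the reflection identity obtained there, and the way in which it implies loop equations, come from the theory of the $x$-$y$ swap \cite{ABDKS}; see also \cite{HW1,HLW}. Section~\ref{sec:exact} proves two exact identities for the wave function at finite $N$. One is a bilinear identity of BKP type \cite{DJKM}. The other is a sum rule, which gives polynomial bounds for arbitrary real $E$. In Section~\ref{sec:main} we insert the exact wave function and an approximate one into the bilinear identity. The approximation is corrected by a $\bar\partial$-estimate, an idea we take from the work of Hedenmalm and Wennman on planar orthogonal polynomials \cite{HeWe}. Two saddle point estimates are deferred to Appendix~\ref{app}.

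\section{The Setup}\label{sec:setup}

\subsection{Matrix Integrals}

Put $\hbar=1/N$ and $\tau=\lambda\hbar/4$. We shall change the size of the matrix at fixed $\hbar$. For a list $A=(E_1,\dots,E_\ell)$ of length $|A|=\ell$ and $E=\operatorname{diag}A$ let
\[
Z(A)=c_\ell\int_{H_\ell}d\Phi\;e^{-\Tr(E\Phi^2+\lambda\Phi^4/4)/\hbar},
\]
normalised so that at $\lambda=0$ it equals $Z_0=\prod_iE_i^{-1/2}\prod_{i<j}(E_i+E_j)^{-1}$. For $\lambda>0$ the function $Z$ is entire and symmetric, and it is positive for real $A$. Expectation values are written $\langle\,\cdot\,\rangle$. For $\ell=N$ and pairwise different indices the correlation functions are
\begin{equation}\label{Omega}
\Omega_{q_1,\dots,q_n}=(-1)^nN^{n-2}\frac{\partial^n\log Z}{\partial E_{q_1}\cdots\partial E_{q_n}}.
\end{equation}
This is the definition of \cite{BHW}, except that we omit the explicit term $(E_{q_1}-E_{q_2})^{-2}$ for $n=2$.

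The \emph{heat transform} of a function $h$ is the entire function
\[
\B h(x)=\frac{1}{\ii\sqrt{\pi\lambda\hbar}}\int_{\sigma+\ii\mathbb{R}}e^{(x-t)^2/\lambda\hbar}\,h(t)\,dt,\qquad\sigma>0.
\]
It sends $e^{-rt}$ to $e^{-rx-\tau r^2}$, and its expansion in $\lambda$ is $e^{-\tau\partial^2}$. Integration by parts and $t^{-1/2}=\pi^{-1/2}\int_0^\infty r^{-1/2}e^{-rt}dr$ give
\begin{gather}
x\,\B h=\B[(t+2\tau\partial_t)h],\qquad \B[th]=(x-2\tau\partial_x)\B h,\label{comm}\\
\B[t^{-1/2}h]=\J\B h,\qquad
\J k(x):=\frac1{\sqrt\pi}\int_0^\infty r^{-1/2}e^{-rx-\tau r^2}k(x+2\tau r)\,dr.\label{J}
\end{gather}

\begin{lemma}\label{heat}
Let $\Delta(A)=\prod_{i<j}(E_j-E_i)$, $\Psi=\Delta Z$ and $\Psi_0=\Delta Z_0$. Then $\Psi=\B^{\otimes\ell}\Psi_0$. Writing $\mathsf{M}_A[X]=\B^{\otimes\ell}[\Psi_0X](A)/\Psi(A)$ for symmetric functions $X(t_1,\dots,t_\ell)$, we have for real $A$
\begin{equation}\label{means}
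\mathsf{M}_A\Big[\sum_jt_j\Big]=\Tr E+\frac\lambda2\langle\Tr\Phi^2\rangle,\qquad
\mathsf{M}_A\Big[\sum_j\frac1{t_j}\Big]=\frac2\hbar\langle(\Tr\Phi)^2\rangle.
\end{equation}
\end{lemma}

\begin{proof}
Let $u_j$ be the eigenvalues of $\Phi^2$. By the Harish-Chandra--Itzykson--Zuber formula \cite{IZ}, the unitary average of $\Delta(A)e^{-\Tr E\Phi^2/\hbar}$ is $\det(e^{-E_iu_j/\hbar})$ times a function of the $u_j$. So $\B^{\otimes\ell}$ multiplies it by $e^{-\lambda\Tr\Phi^4/4\hbar}$. Integration over $\Phi$ gives the first claim. Inserting $(\Tr\Phi)^2$, whose Gaussian mean is $\sum_j\hbar/2t_j$, gives the second formula in \eqref{means}. The first one follows from \eqref{comm} and $\sum_j\partial_j\Delta=0$.
\end{proof}

The numerator of $\mathsf{M}_A[X]$ is entire and antisymmetric in $A$. Hence $\mathsf{M}_A[X]$ remains continuous when entries of $A$ coincide.

\subsection{The Spectral Curve}

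A \emph{positive curve} is a function $R$ as in \eqref{R} with arbitrary parameters $\lambda>0$, $\varrho_k>0$ and $0<\varepsilon_1<\dots<\varepsilon_d$. For fixed $d$ the parameter space is connected. We put $e_k=R(\varepsilon_k)$, $m_k=\varrho_kR'(\varepsilon_k)$, $\mu=\sum_km_k\delta_{e_k}$ and
\[
w=\frac{y-x}{\lambda}=\sum_k\frac{2\varrho_k\varepsilon_k}{\varepsilon_k^2-z^2},\qquad
s=\frac{x+y}2=z\Big(1+\sum_k\frac{\lambda\varrho_k}{\varepsilon_k^2-z^2}\Big),\qquad
S=\int_\infty^zw\,dx.
\]
The form $w\,dx$ has residue $-m_k$ at $\varepsilon_k$. If $R$ belongs to an admissible $E$, then $e^{-S/\hbar}$ is therefore single-valued for $\Re z>-\varepsilon_1$, with zeros of order $r_k$ at the $\varepsilon_k$.

The function $R$ preserves the upper and lower half-planes. If $z,z'$ lie in the same closed quadrant of $\Re z\ge0$, then
\[
\frac{R(z)-R(z')}{z-z'}=1+\sum_k\frac{\lambda\varrho_k}{(z+\varepsilon_k)(z'+\varepsilon_k)}\ne0,
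\]
because all terms lie in a convex cone of opening less than $\pi$. So $R$ is injective on $\Re z\ge0$, and its ramification points $\beta_i$ lie in the open left half-plane. They are not real.

\begin{proposition}\label{exist}
If $e_k>-\sqrt{\lambda r_k/N}$ for all $k$, then $E$ is admissible. For $d=1$ the converse holds.
\end{proposition}

\begin{proof}
Consider the map $(\lambda,\varepsilon,\varrho)\mapsto(\lambda,e,m)$. If a variation $\delta R$ fixes $\lambda,e,m$, then it fixes the polar part $\lambda m_k/(e_k-x)$ of $y$. So the even function $R'(z)\delta R(-z)+R'(-z)\delta R(z)$ has no poles. It vanishes at infinity, hence identically. Thus $\delta R/R'$ is odd, holomorphic for $\Re z\ge0$ and zero at infinity. Hence $\delta R=0$, and the map is a local diffeomorphism.

Put $a=\lambda\varrho_k/2\varepsilon_k$ and $X=\varepsilon_k-e_k=\sum_l\lambda\varrho_l/(\varepsilon_k+\varepsilon_l)$. Then
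\[
\lambda m_k\le2\varepsilon_ka\Big(1+\frac a{2\varepsilon_k}+\frac{X-a}{\varepsilon_k}\Big)=2a(\varepsilon_k+X)-a^2\le(2\varepsilon_k-e_k)^2.
\]
So $2\varepsilon_k\ge e_k+\sqrt{\lambda m_k}$. Together with $\varrho_k\le m_k$ this bounds all $\varepsilon_k,\varrho_k$ from above and below over compact subsets of the connected region $\{e_k>-\sqrt{\lambda m_k}\}$. The image of the map is therefore open and closed in this region. It contains points with $e_k>0$ and $\lambda$ small, so it contains the region. For $d=1$ the equations read $e_1=\varepsilon_1-a$ and $\lambda=2\varepsilon_1a+a^2$, which force $e_1>-\sqrt\lambda$.
\end{proof}

For $K\ge1$ let $\mathcal{R}_K$ be the set of positive curves, with any $d$, such that $\lambda,\varepsilon_k\in[1/K,K]$ and $\sum_k\varrho_k\le1$. The last condition is automatic for admissible $E$. The closure of $\mathcal{R}_K$, in which sums become integrals, is compact, and the injectivity argument applies to it. In the coordinate $\zeta=(z-1)/(z+1)$ there is hence $\rho_0>1$ such that, uniformly on $\mathcal{R}_K$:
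\begin{itemize}
\item $R$ is bi-Lipschitz as a function of $z$ on the disc $|\zeta|<\rho_0$;
\item $s/z$ is bounded above and below on the annulus $\mathbb{A}=\{1/\rho_0<|\zeta|<\rho_0\}$, which contains $\ii\mathbb{R}\cup\{\infty\}$ and does not meet $[1/2K,2K]$.
\end{itemize}
We identify $z$ with $x=R(z)$ on this disc and write
\[
x=p+\ii\xi,\quad \Gamma=R(\ii\mathbb{R}),\quad \D=R(\{\Re z>0\}),\quad Q=\frac{p^2}\lambda,\quad U=Q+\Re S.
\]
The curve $\Gamma$ lies in the strip $-p_0\le p\le0$ with $p_0=K^2$. We use $p_\pm=\max(\pm p,0)$ and $\langle z\rangle=(1+|z|^2)^{1/2}$.

\begin{lemma}\label{geom}
The function $U$ and its gradient vanish on $\Gamma$. Uniformly on $\mathcal{R}_K$ we have $U\ge c\dist(x,\Gamma)^2$ on $\D$, and $U\ge Q$ for $p>0$. The vertical segment from a point of $\D$ to the real axis lies in $\D$, and $U$ increases along it.
\end{lemma}

\begin{proof}
On $\Gamma$ we have $y=-\bar x$, so $\partial_xU=p/\lambda+w/2=0$. Also $U\to0$ at infinity along $\Gamma$. Since $U$ has Laplacian $2/\lambda$ there, $U=\dist^2/\lambda+O(\dist^3)$ near $\Gamma$. In $\D$ we have $\partial_\xi U=-\Im w$, and $\Im w$ has the sign of $\xi$. Thus $U$ decreases as we move vertically away from the real axis. Such a ray either reaches a fixed neighbourhood of $\Gamma$ or tends to infinity with $p$ bounded below by a positive constant. This gives the lower bounds. A segment along which $U$ is positive and increasing cannot meet $\Gamma$.
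\end{proof}

\section{Recursive Solution in All Genera}\label{sec:formal}

\subsection{Negative Multiplicities}

For $E_i>0$, Wick's theorem gives $Z=Z_0\,e^{\F(\mu)}$ as a power series in $\lambda$, where $\mu=\hbar\sum_i\delta_{E_i}$ and $\F=\sum_g\hbar^{2g-2}\F_g$. Here $\F_g$ is the sum over connected $4$-valent ribbon graphs of genus $g$. A vertex has weight $-\lambda$, an edge between faces labelled $e,e'$ has weight $1/(e+e')$, the labels are integrated against $\mu$, and one divides by the order of the automorphism group.

Every coefficient is a polynomial in $\mu$, so the masses of $\mu$ may be arbitrary. At fixed genus the number of graphs grows exponentially. Therefore $\delta^n\F_g/\delta\mu(x_1)\cdots\delta\mu(x_n)$ converges for small $\lambda$ as long as all $x_i+x_j$ and $x_i+e_k$ stay away from zero. It tends to zero as $x_1\to\infty$.

\begin{lemma}\label{signed}
For signs $\sigma_i=\pm1$ let $\mu=\hbar\sum_i\sigma_i\delta_{E_i}$ and
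\[
\Psi_0^\sigma=\prod_iE_i^{-1/2}\prod_{i<j}\Big(\frac{E_j-E_i}{E_j+E_i}\Big)^{\sigma_i\sigma_j}.
\]
Then $\Psi_0^\sigma e^{\F(\mu)}=\exp(-\tau\sum_i\sigma_i\partial_i^2)\Psi_0^\sigma$ as power series in $\lambda$.
\end{lemma}

\begin{proof}
Up to a constant the left side is $\Delta_\sigma Y(\mu)$, with $\Delta_\sigma=\prod_{i<j}(E_j-E_i)^{\sigma_i\sigma_j}$ and $Y=\exp(\F-\frac1{2\hbar^2}\iint\log(e+e')\,d\mu\,d\mu)$. One checks $\sum_i\sigma_i\partial_i^2\Delta_\sigma=0$. With $D_e=\partial_e\,\delta/\delta\mu(e)$, the chain rule then gives
\[
\Delta_\sigma^{-1}\sum_i\sigma_i\partial_i^2(\Delta_\sigma Y)
=\hbar\int D_eD_{e'}Y\big|_{e'=e}\,d\mu(e)+\frac1\hbar\iint\frac{D_eY-D_{e'}Y}{e-e'}\,d\mu\,d\mu=:\mathcal{A}Y.
\]
The signs enter only through $\mu$. We must show $4\partial_\lambda Y+\hbar\mathcal{A}Y=0$. By Lemma~\ref{heat} this holds for $\mu=\hbar\sum r_k\delta_{e_k}$ with positive integers $r_k$. After division by $Y$, each coefficient of $\lambda$ is a polynomial in the $r_k$. So the equation holds for all $r_k$.
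\end{proof}

Let $P(x)=\exp(\hbar^{-1}\int\log\frac{x-e}{x+e}\,d\mu(e))$ with $P(\infty)=1$, and let $x_\pm=x\pm\hbar v/2$ for a formal variable $v$. Adding eigenvalues of multiplicity $\pm1$ produces the series
\begin{align*}
\psi^\pm(x)&=x^{-1/2}P(x)^{\pm1}e^{\F(\mu\pm\hbar\delta_x)-\F(\mu)},\\
\K(x,v)&=\frac1v\Big(1-\frac{\hbar^2v^2}{4x^2}\Big)^{-1/2}\frac{P(x_-)}{P(x_+)}\,e^{\F(\mu+\hbar\delta_{x_-}-\hbar\delta_{x_+})-\F(\mu)}.
\end{align*}

\begin{corollary}\label{formal}
Let $\mu$ be any finitely supported real measure on $(0,\infty)$.
\begin{enumerate}
\item[(a)] There is a series $\mathsf{b}$ with $\psi^\pm=e^{\mp\tau\partial^2}[x^{-1/2}\mathsf{b}(\pm x)]$. The coefficients of $\mathsf{b}/P$ are rational and regular at $0$ and $\infty$, and $\mathsf{b}/P=1$ at both points.
\item[(b)] The series $e^{-\frac\lambda2\partial_x\partial_v}\K$ is even in $x$, and its coefficient of $v^0$ is regular at $x=0$.
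\end{enumerate}
\end{corollary}

\begin{proof}
By polynomiality we may take $\mu=\hbar\sum_i\delta_{E_i}$. Since $\tau(\partial_{x_+}^2-\partial_{x_-}^2)=\frac\lambda2\partial_x\partial_v$, Lemma~\ref{signed} gives $\mathsf{b}=\mathsf{M}_A[P]$ and $e^{-\frac\lambda2\partial_x\partial_v}\K=\mathsf{M}_A[\K|_{\lambda=0}]$, with $\mathsf{M}_A$ expanded in $\lambda$. This operation acts only on the $E_i$. The claims now follow from $P(-x)=1/P(x)$ and $P(0)=(-1)^\ell$.
\end{proof}

\subsection{The Recursion}

It is convenient to work with primitives $F_{g,n}$ of the forms $\omega_{g,n}$. For a positive curve put
\begin{align*}
F_{0,1}&=-S,& \tilde F_{0,1}&=F_{0,1}-\int\log(x-e)\,d\mu(e),\\
F_{0,2}(z,u)&=\log\frac{z-u}{z+u},& \tilde F_{0,2}(z,u)&=F_{0,2}(z,u)-\log(R(z)-R(u)).
\end{align*}
In all other cases $\tilde F_{g,n}$ will mean $F_{g,n}$. Let $\nabla$ be the operator $G\mapsto G(x_-)-G(x_+)$, expanded in $\hbar v$. For a set $I'$ of further variables let
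\[
T_{I'}=\sum_{g\ge0,\;k\ge1}\frac{\hbar^{2g-2+k}}{k!}\,\nabla^{\otimes k}F_{g,k+|I'|}(z,\dots,z,I'),
\]
where $\tilde F_{0,2}$ replaces $F_{0,2}$ in the term with $k=2$ and $I'=\emptyset$. For $I=\{u_1,\dots,u_n\}$ define $W^m_{g,I}$ by a sum over set partitions,
\begin{equation}\label{W}
\frac{e^{T_\emptyset}}v\sum_{\pi\vdash I}\prod_{I'\in\pi}T_{I'}=e^{vw}\sum_{g,m}\hbar^{2g}v^m\,W^m_{g,I}(z).
\end{equation}
For $(g,I)\ne(0,\emptyset)$ only finitely many $m\ge0$ occur, and $W^0_{g,I}=-\partial_xF_{g,n+1}(z,I)$. The $W^m_{g,I}$ with $m\ge1$ involve only $F_{g',n'}$ with $2g'+n'<2g+n+1$.

\begin{definition}\label{rec}
For $2g+n\ge2$ put
\[
X(z)=\sum_{m\ge1}\lambda^m\partial_x^{m-1}\Big(W^m_{g,I}(-z)\frac{dy}{dx}\Big),\qquad
X_0(z)=\sum_{m\ge1}\Big(-\frac\lambda2\Big)^m\partial_s^{m-1}\Big(W^m_{g,I}(z)\frac{dx}{ds}\Big),
\]
and
\begin{equation}\label{recursion}
F_{g,n+1}(z,I)=\Res_{q\to0}\frac{X_0(q)\,dq}{z-q}-\sum_{a\in\{\beta_i,-u_j\}}\Res_{q\to a}\frac{X(q)\,dq}{z-q}.
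\end{equation}
Finally let $\omega_{g,n}=(-1)^n\lambda^{2-2g-n}d_1\cdots d_nF_{g,n}$ for $(g,n)\ne(0,1)$, and
\begin{equation}\label{Omegagn}
\Omega^{(g)}_n=(-1)^n\partial_{x_1}\cdots\partial_{x_n}\tilde F_{g,n}.
\end{equation}
\end{definition}

\begin{example}
For $(g,I)=(1,\emptyset)$ we have $W^2=\partial_x^2w/24$ and $W^1=1/(8z^2R'(z)^2)+O(1)$ near $z=0$. So the polar part of $\omega_{1,1}$ at $0$ is $\big(-\frac1{8R'(0)^2z^3}+\frac{R''(0)}{16R'(0)^3z^2}\big)dz$, as found in \cite{BHW}.
\end{example}

\begin{proposition}\label{structure}
Let $2g+n>2$ and $\Pi(z)=R'(z)\prod_k(z+\varepsilon_k)^2$. There is an exponent $M_0=M_0(g,n)$ for which the following holds.
\begin{enumerate}
\item[(a)] $F_{g,n}\cdot\big(\prod_iz_i\Pi(z_i)\prod_{i<j}(z_i+z_j)\big)^{M_0}$ is a symmetric polynomial whose coefficients are real-analytic in $(\lambda,\varepsilon,\varrho)$.
\item[(b)] For $e_k>0$ and small $\lambda$ we have $F_{g,n}=\delta^n\F_g/\delta\mu(x_1)\cdots\delta\mu(x_n)$. The same is true for $F_{0,1}$ and $F_{0,2}$ after adding $\hbar\log P$ and $\log\frac{x_1-x_2}{x_1+x_2}$, respectively, on the right.
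\item[(c)] $F_{g,n}\cdot\big(\prod_i(1+\zeta_i)\prod_{i<j}(1-\zeta_i\zeta_j)\big)^{M_0}$ is bounded on $|\zeta_i|\le\rho$, uniformly on $\mathcal{R}_K$, for each $\rho<\rho_0$.
\end{enumerate}
Moreover, for every $(g,I)\neq(0,\emptyset)$ the following reflection identity holds:
\begin{equation}\label{reflect}
e^{vw}\sum_mv^mW^m_{g,I}(z)=\sum_m(v+\lambda\partial_x)^m\Big(e^{vw}W^m_{g,I}(-z)\frac{dy}{dx}\Big).
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1: Resummation.} For the moment define all $F_{g,n}$ by the graph sums in (b), and put $w=-\partial_xF_{0,1}$, $y=x+\lambda w$, $s=x+\lambda w/2$. Fix distinct positive $x_j\ne e_k$ and small disjoint discs around $0,\pm e_k,\pm x_j$. For small $\lambda$, all series at a given $(g,I)$ converge outside these discs. Taylor's formula in $\mu$ shows that \eqref{W} equals $\prod_j\frac{\delta}{\delta\mu(x_j)}\K$.

Lagrange's inversion formula gives, for a constant $c$ and $\hat x=x+cw(x)$,
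\[
\big(e^{-c\partial_x\partial_v}[v^me^{vw}h]\big)(\hat x)=(v-c\partial_{\hat x})^m\Big(e^{vw}h\,\frac{dx}{d\hat x}\Big),\qquad
[v^0]\big(e^{-c\partial_x\partial_v}[e^{vw}/v]\big)(\hat x)=w(x).
\]
Corollary~\ref{formal}(b) implies $\K(-x,v)=e^{-\lambda\partial_x\partial_v}\K(x,v)$. With $c=\lambda$ we obtain $w(-y)=w(x)$ and, for $(g,I)\ne(0,\emptyset)$,
\begin{equation}\label{pre}
\Big(e^{vw}\sum_mv^mW^m_{g,I}\Big)\Big|_{x\mapsto-y}=\sum_m(v-\lambda\partial_y)^m\Big(e^{vw}W^m_{g,I}\frac{dx}{dy}\Big).
\end{equation}
With $c=\lambda/2$ we find that
\begin{equation}\label{zero}
\sum_m\Big(-\frac\lambda2\partial_s\Big)^m\Big(W^m_{g,I}\frac{dx}{ds}\Big)\quad\text{extends holomorphically over the disc around }0.
\end{equation}
Indeed, as a function of $s$, all its Taylor coefficients in $\lambda$ do so.

\emph{Step 2: The curve.} In a planar $4$-valent graph no edge has the same face on both sides. Hence $w-\int d\mu(e)/(e-x)$ is holomorphic outside the discs around the $-e_k$, and it vanishes at infinity. The function $w$ of the positive curve with measure $\mu$ has the same property. It also satisfies $w(-x-\lambda w(x))=w(x)$. The lowest coefficient in $\lambda$ of the difference of the two functions is thus even, hence entire, hence zero. So $x=R(z)$ and $y=-R(-z)$, and \eqref{pre} becomes \eqref{reflect} after $z\mapsto-z$.

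For $(g,I)=(0,\{u\})$, equations \eqref{reflect} and \eqref{zero} say that $d_zF_{0,2}$ is odd under $z\mapsto-z$ and regular at $0$. Its only poles are therefore simple ones at $\pm u$. This identifies $F_{0,2}$.

\emph{Step 3: Induction on $2g+n$.} Suppose (a) and (b) hold in lower order, so that $X$ and $X_0$ are rational. The graph sum $F=F_{g,n+1}(\,\cdot\,,I)$ is holomorphic outside the discs around $0,-e_k,-x_j$ and vanishes at infinity. The coefficient of $v^0$ in \eqref{reflect} says that $F(z)+F(-z)+X(z)$ is constant. So $F+X$ extends over the discs around $-e_k$ and $-x_j$. By \eqref{zero}, $F-X_0$ extends over the disc around $0$.

There is no pole of $X$ at $-\varepsilon_k$. Indeed, the only terms of \eqref{W} that are singular at $\varepsilon_k$ come from the factors $v^{2j+1}\partial_x^{2j}w$ in $T_\emptyset$. Thus $W^m(-z)\,dy/dx$ has a pole of order at most $m-1$ at $-\varepsilon_k$. Each $\partial_x$ lowers this order by one, because $x$ has a simple pole there. Hence $F$ is given by \eqref{recursion}.

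For arbitrary positive parameters and $\Re u_j>0$, the sum in \eqref{recursion} is an integral over a contour enclosing all poles of $X$ in the open left half-plane. So \eqref{recursion} is analytic in the parameters and holomorphic for $\Re z,\Re u_j>0$. Its symmetry and \eqref{reflect} follow by analytic continuation from small $\lambda$. After multiplication by the denominator in (a) it is a polynomial of bounded degree in $z$, and by symmetry in every variable. The exponent needed does not depend on $d$.

\emph{Step 4: Uniform bounds.} By the maximum principle it suffices to bound $F$ when $z,u_1,\dots,u_n$ lie on distinct circles with radii $|\zeta|$ in $(\rho,\rho')$, where $1<\rho<\rho'<\rho_0$. The residues at the $\beta_i$ combine into an integral over $|\zeta|=\rho'$. The other residues are integrals over circles of fixed small radius. On all these contours the integrands are bounded by induction and Cauchy's estimates.
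\end{proof}

By (b), the $\Omega^{(g)}_n$ continue the genus-$g$ ribbon graph sums for \eqref{Omega}. So the $\omega_{g,n}$ are the forms studied in \cite{BHW}. By (a), their poles for $2g+n>2$ lie at $z_i\in\{0,\beta_k,-z_j\}$, as conjectured there.

\begin{corollary}\label{btr}
Let $\beta$ be a simple ramification point of a positive curve, with local involution $\sigma$. For all $g$ and $I$,
\begin{gather*}
\omega_{g,|I|+1}(z,I)+\omega_{g,|I|+1}(\sigma z,I)=O(z-\beta)\,dz,\\
\omega_{g-1,|I|+2}(z,\sigma z,I)+\sum_{\substack{g_1+g_2=g\\I_1\uplus I_2=I}}\omega_{g_1,|I_1|+1}(z,I_1)\,\omega_{g_2,|I_2|+1}(\sigma z,I_2)=O((z-\beta)^2)\,dz^2.
\end{gather*}
\end{corollary}

\begin{proof}
The case $(0,\emptyset)$ is clear. Otherwise apply $\prod_j(-\partial_{x(u_j)})$ to \eqref{reflect}. For generic $u_j$ the functions $W^m(-z)$ are holomorphic at $\beta$, because $-\beta$ is a non-real point of the right half-plane. If $h$ is holomorphic, then the trace of $h\,dz/dx$ over $\{z,\sigma z\}$ is holomorphic in $x$. So every coefficient of $v$ in \eqref{reflect} has a holomorphic trace. For $v^0$ this is the linear equation.

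Add $x/\lambda$ times the coefficient of $v^0$ to that of $v^1$. Up to a constant, and after division by $dx^2\prod_jdx(u_j)$, the result is the left side of the quadratic equation with $\sigma z$ replaced by $z$. Its trace is holomorphic. The sum over all four choices of the two arguments in $\{z,\sigma z\}$ is holomorphic as well, by the linear equation and symmetry. The difference of the two sums gives the quadratic equation. For $(g,I)=(1,\emptyset)$ the double pole on the diagonal is subtracted in both sums.
\end{proof}

\subsection{Formal Wave Functions}

Let $\nu=\sum_i\sigma_i\delta_{z_i}$ with $z_i>0$ and $\sigma_i=\pm1$. Put $Y(\nu)=\sum_{2g+n>2}\hbar^{2g-2+n}F_{g,n}(\nu^{\otimes n})/n!$ and
\begin{equation}\label{apm}
a^\pm_\nu(z)=(zR'(z))^{-1/2}\prod_i\Big(\frac{z-z_i}{z+z_i}\Big)^{\pm\sigma_i}e^{Y(\nu\pm\delta_z)-Y(\nu)}.
\end{equation}
By Proposition~\ref{structure}(b), for small $\lambda$ the series $e^{\mp S/\hbar}a_\nu^\pm$ is $\psi^\pm$ for the measure $\mu+\hbar R_*\nu$.

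For an amplitude $\gamma$ holomorphic on $\mathbb{A}$ we shall use the integral
\begin{equation}\label{G}
\G\gamma(t)=\frac1{\ii\sqrt{\pi\lambda\hbar}}\int_\Gamma e^{(x+t)^2/\lambda\hbar}e^{S/\hbar}\gamma\,dx,\qquad
\B\G\gamma(x)=\frac1{\ii\sqrt{2\pi\lambda\hbar}}\int_\Gamma e^{(x+x')^2/2\lambda\hbar}e^{S(x')/\hbar}\gamma\,dx'.
\end{equation}
The second integral has a non-degenerate saddle at $z'=-z$. Its critical value $\lambda w^2/2+S(-z)$ equals $-S(z)$, as one sees by differentiation. The first integral at $t=0$ has a non-degenerate saddle at $z=0$. In \eqref{J} with $k=e^{-S/\hbar}a$, the exponent is $-rs+O(\hbar)$. The formal Laplace expansions therefore have the form
\[
\B\G\gamma\sim e^{-S/\hbar}\,\mathsf{H}\gamma,\qquad
\G\gamma(0)\sim e^{(x^2/\lambda+S)/\hbar}\big|_{z=0}\,\mathsf{h}\gamma,\qquad
\J(e^{-S/\hbar}a)\sim e^{-S/\hbar}\,\mathsf{L}a.
\]
Here $\mathsf{H},\mathsf{h},\mathsf{L}$ are power series in $\hbar$. Their coefficients are differential operators, followed by evaluation at $-z$, at $0$ and at $z$, respectively, and they depend analytically on the parameters. We have $\mathsf{L}=s^{-1/2}(1+O(\hbar))$, and the coefficients of $s^{1/2}\mathsf{L}$ are polynomials in $\partial_x$, $1/s$ and derivatives of $w$. Let $\mathsf{L}^t$ be the transpose with respect to $dx$.

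\begin{proposition}\label{amplitudes}
The coefficients of $\gamma_\nu:=(\mathsf{L}^t)^{-1}a_\nu^-$ are holomorphic near $\ii\mathbb{R}\cup\{\infty\}$, and
\[
\gamma_\nu(\infty)=1,\qquad a_\nu^\pm=z^{-1/2}(1+O(1/z)),\qquad
\mathsf{L}\mathsf{H}\gamma_\nu=a^+_\nu,\qquad \mathsf{h}\gamma_\nu=(-1)^{\sum_i\sigma_i}.
\]
For $R\in\mathcal{R}_K$ and boundedly many $z_i\in[1/2K,2K]$, each coefficient of $\gamma_\nu$ is uniformly bounded on compact subsets of $\mathbb{A}$. Each coefficient of the exponential in \eqref{apm} is uniformly bounded on compact subsets of $\{|\zeta|<\rho_0,\ z\ne0\}$.
\end{proposition}

\begin{proof}
Each coefficient of $\gamma_\nu$ is $(s/zR')^{1/2}$ times a rational function, whose only possible poles on $\ii\mathbb{R}\cup\{\infty\}$ are $0$ and $\infty$. All assertions of the first sentence are analytic in the parameters. So we may take $\lambda$ small and expand in it.

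The Laplace series of a Gaussian convolution solves the heat equation in the variance, and it is the identity at variance zero. So $\mathsf{H}$ and $\mathsf{h}$ represent $[e^{-2\tau\partial^2}(e^{S/\hbar}\gamma)](-x)$ and $[e^{-\tau\partial^2}(e^{S/\hbar}\gamma)](0)$. The integrand of \eqref{J} is $r^{-1/2}e^{-\tau\partial^2}e^{-rx}e^{\tau\partial^2}k$. So $\mathsf{L}$ represents $e^{-\tau\partial^2}x^{-1/2}e^{\tau\partial^2}$, and $\mathsf{L}^t$ represents $e^{\tau\partial^2}x^{-1/2}e^{-\tau\partial^2}$ acting on $e^{S/\hbar}\gamma$. Corollary~\ref{formal}(a) now gives
\[
e^{S/\hbar}\gamma_\nu=e^{\tau\partial^2}[\mathsf{b}(-x)].
\]
Regularity at $0$ and $\infty$ and the four formulae follow from the properties of $\mathsf{b}$ stated there. For the last formula note that $x^2/\lambda+S$ has real part $U=0$ at $z=0$. The uniform bounds follow from Proposition~\ref{structure}(c) and the maximum principle.
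\end{proof}

\section{Exact Identities at Finite $N$}\label{sec:exact}

In this section $A$ is an arbitrary real list and $\lambda>0$. Define
\begin{equation}\label{bpsi}
b_A(t)=\mathsf{M}_A\Big[\prod_j\frac{t-t_j}{t+t_j}\Big],\qquad
\psi_A(x)=\prod_j(x-E_j)\,\frac{Z(A,x)}{Z(A)}=\B[t^{-1/2}b_A](x).
\end{equation}
The last equality is Lemma~\ref{heat}. Moving the lines of integration to the right shows that $b_A$ is entire and bounded on every half-plane $\Re t\ge-C$. We have $b_A(0)=(-1)^\ell$ and $b_A(t)\to1$ as $t\to+\infty$. For distinct $E_j$, a partial fraction decomposition in $t$ gives
\begin{equation}\label{pfd}
b_A(t)=(-1)^\ell+2t\sum_jc_j\,\B_{t'}\Big[\frac{t'^{-1/2}}{t+t'}\Big](E_j),\qquad
c_j=\frac{Z(A\setminus E_j)}{Z(A)\prod_{i\ne j}(E_j-E_i)},
\end{equation}
where the line of integration lies to the right of $0$ and of $-t$.

\subsection{The Bilinear Identity}

Consider the pairing
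\[
[h_1,h_2]=\frac1{2\pi\ii}\int_{\sigma+\ii\mathbb{R}}h_1(t)h_2(-t)\frac{dt}t,\qquad\sigma>0.
\]
If $h_1,h_2$ are entire and $h_1(t)h_2(-t)=O(1/t)$ in vertical strips, the residue theorem gives
\begin{equation}\label{skew}
[h_1,h_2]+[h_2,h_1]=h_1(0)h_2(0).
\end{equation}

\begin{proposition}\label{bilinear}
Let $x_0\notin A$ be real and $A'=(A,x_0)$. Let $h$ be holomorphic and $O(|t|^{-1/4})$ on $\Re t\ge\sigma$. If $k=\B[t^{-1/2}h]$ vanishes on $A$, with multiplicities, then
\[
[h,b_{A'}]=-2k(x_0)/\psi_A(x_0).
\]
\end{proposition}

\begin{proof}
Suppose first that the entries of $A'$ are distinct, and make no assumption on $k$. Insert \eqref{pfd} for $A'$ and close the $t$-contour to the right. This gives $[h,b_{A'}]=-2\sum_jc_jk(E_j)$. The sum equals the sum of the residues of $k(x)\mathfrak{p}(x)/\prod_j(x-E_j)$, where $\mathfrak{p}$ is the Lagrange polynomial with $\mathfrak{p}(E_j)=Z(A'\setminus E_j)/Z(A')$. The coefficients of $Z(A')\mathfrak{p}$ are antisymmetric entire functions divided by $\Delta(A')$, so they are entire. The residue formula therefore persists when entries coincide. Under our assumption only the residue at $x_0$ remains.
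\end{proof}

\subsection{The Sum Rule}

\begin{proposition}\label{sumrule}
For distinct real $E_j$ the function $b_A-1$ belongs to the Hardy space $H^2$ of the right half-plane, and
\[
\frac1{4\pi}\int_{\mathbb{R}}|b_A(\ii\xi)-1|^2d\xi=\Tr E+\frac\lambda2\big\langle\Tr\Phi^2+(\Tr\Phi)^2\big\rangle.
\]
\end{proposition}

\begin{proof}
Let $\eta_x(r)=\B[t^{-1/2}e^{-rt}](x)$, which for real $x$ is real and decays rapidly as $r\to\infty$. Put $\eta=\sum_jc_j\eta_{E_j}$ and $\hat\eta(r)=\int_r^\infty\eta$. By \eqref{pfd},
\begin{equation}\label{laplace}
b_A(t)=(-1)^\ell+2t\int_0^\infty e^{-rt}\eta\,dr=1+2\int_0^\infty e^{-rt}\eta'\,dr,\qquad 2\eta(0)=1-(-1)^\ell.
\end{equation}
Hence $\psi_A(x)=\eta_x(0)+2\int_0^\infty\eta_x\eta'$. Since $\psi_A(E_j)=0$, every linear combination $h$ of the $\eta_{E_j}$ satisfies $h(0)+2\int_0^\infty h\eta'=0$. We choose $h=\sum_jc_jE_j\eta_{E_j}$. By \eqref{comm},
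\[
h=-\eta'-2\tau r\eta-\tau\hat\eta.
\]
Now $2\int r\eta\eta'=-\int\eta^2$ and $\int\hat\eta\eta'=\int\eta^2-\eta(0)\hat\eta(0)$. The two integrals of $\eta^2$ cancel, and we obtain
\[
2\int_0^\infty\eta'^2dr=-\eta'(0)-(-1)^\ell\tau\hat\eta(0).
\]
Comparing \eqref{laplace} with \eqref{bpsi} at $t=\infty$ and $t=0$ gives $\eta'(0)=-\mathsf{M}_A[\sum t_j]$ and $\hat\eta(0)=-(-1)^\ell\mathsf{M}_A[\sum1/t_j]$. The claim follows from \eqref{means} and Plancherel's theorem.
\end{proof}

From now on $\alpha$ denotes an exponent that may change from line to line, and $N$ is large.

\begin{corollary}\label{apriori}
Suppose that the entries of $A$ are bounded, that $\ell=N+O(1)$ and that $\lambda\in[1/K,K]$. Then $\langle(\Tr\Phi^2)^k\rangle=O(N^k)$ for every $k$, and with an absolute exponent $\alpha$,
\begin{equation}\label{bounds}
\psi_A(x)=O\big(N^\alpha e^{p_-^2/\lambda\hbar}\big)\quad(p\ge-p_0),\qquad
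\int_{\mathbb{R}}\frac{|b_A(\ii\xi)|\,d\xi}{|\xi|^{1/2}\langle\xi\rangle^{3/4}}=O(N^\alpha).
\end{equation}
\end{corollary}

\begin{proof}
Let $T=\Tr\Phi^2$. Rescaling $\Phi$ gives $\langle T^k(2\Tr E\Phi^2+\lambda\Tr\Phi^4)\rangle=\hbar(\ell^2+2k)\langle T^k\rangle$. Together with $\Tr\Phi^4\ge T^2/\ell$ this bounds the moments. Proposition~\ref{sumrule} then gives $\|b_A-1\|_{H^2}=O(N)$, also for coinciding entries by continuity. The bound on $\psi_A$ follows from \eqref{bpsi} with the line $\Re t=p_++\hbar$.

By Cauchy--Schwarz, the part $|\xi|\ge e^{-N^5}$ of the integral is $O(N^\alpha)$. For the rest it suffices to show $|b_A(t)|\le e^{CN^4}$ for $|t|\le1$. Jensen's inequality with respect to the Gaussian measure with $E=1$ gives $Z(A)\ge e^{-CN^2}$. The function $Z(A)b_A(t)$ is entire in $A$, so it suffices to bound it on a torus $|E_j|=C+j$. There $|\Delta(A)|\ge1$, and a direct estimate of the integral over the lines $\Re t_j=2$ gives $e^{CN^4}$.
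\end{proof}

\section{Main Theorem}\label{sec:main}

\begin{theorem}\label{main}
For all $K,n,G$ there is a constant $C$ with the following property. Let $E$ be an admissible $N\times N$ matrix whose curve $R$ satisfies $\lambda,\varepsilon_k\in[1/K,K]$. Let $q_1,\dots,q_n$ be pairwise different, and write $E_{q_i}=R(\varepsilon_{k_i})$. Then
\[
\Big|\Omega_{q_1,\dots,q_n}-\sum_{g=0}^{G-1}N^{-2g}\,\Omega^{(g)}_n(\varepsilon_{k_1},\dots,\varepsilon_{k_n})\Big|\le CN^{-2G}.
\]
The coefficients are given by Definition~\ref{rec}. The corresponding forms $\omega_{g,n}$ are symmetric and satisfy the linear and quadratic loop equations at every simple ramification point.
\end{theorem}

The last sentence was proved in Proposition~\ref{structure} and Corollary~\ref{btr}. The estimate will follow from the asymptotics of the wave function. In this section, implied constants depend only on $K$, $n$ and a truncation order $M$. The exponents $\alpha$ do not depend on $M$.

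\subsection{Asymptotics of the Wave Function}

We first state the two saddle point estimates. On $\D$ put $V=\min(U,c_0(1+p^2))$, and put $V=0$ elsewhere. The small constant $c_0>0$ is fixed in Appendix~\ref{app}. An entire function $k$ has \emph{type $(B,\kappa)$} if
\[
|k(x)|\le B\langle\xi\rangle^{-\kappa}e^{(Q-V)/\hbar}\qquad\text{for }p\ge-p_0.
\]
A subscript $M$ denotes truncation of a series modulo $\hbar^M$.

\begin{lemma}\label{LA}
There is $\delta_0>0$ such that the following holds. If $\gamma=O(\langle z\rangle^{-1})$ is holomorphic on a fixed neighbourhood of $\ii\mathbb{R}\cup\{\infty\}$, then $\B\G\gamma$ has type $(O(N^\alpha),1)$, and
\[
e^{S/\hbar}\B\G\gamma=\mathsf{H}_M\gamma+O(\hbar^M\langle z\rangle^{-1})\qquad\text{for }|\Re z|\le\delta_0.
\]
\end{lemma}

\begin{lemma}\label{LB}
For every sufficiently small $\delta>0$ and every $k$ of type $(B,\kappa)$ with $\kappa\in\{0,1\}$,
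\begin{align}
e^{S/\hbar}\J k&=\mathsf{L}_M(e^{S/\hbar}k)+O(B\hbar^M\langle z\rangle^{-\kappa-1/2})&&\text{for }\delta\le\Re z\le2\delta,\label{LB1}\\
\J k&=O\big(B\langle\xi\rangle^{-\kappa-1/2}e^{(Q-c(1+p_+^2))/\hbar}\big)&&\text{for }\Re z\ge\delta.\label{LB2}
\end{align}
\end{lemma}

We fix such a $\delta=\delta(K)$. We also use H\"ormander's theorem \cite{Hor} in the following form. If $\varphi$ is subharmonic on $\mathbb{C}$ and $\Delta\varphi\ge m$ for a continuous function $m>0$, then $\bar\partial u=h$ has a solution with $\int|u|^2e^{-\varphi}\le4\int|h|^2e^{-\varphi}/m$ whenever the right side is finite.

\begin{proposition}\label{wave}
Let $E$ be as in Theorem~\ref{main}. Form a list $A$ by deleting at most $n$ entries of $E$ and appending at most $n$ numbers $R(z_i)$ with $z_i\in[1/2K,2K]$. Let $\nu=\sum\sigma_i\delta_{z_i}$ record these changes, with $\sigma_i=-1$ for a deletion. If $z_0\in[1/2K,2K]$ and $x_0=R(z_0)$ is not an entry of $E$ or $A$, then
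\[
\psi_A(x_0)=e^{-S(z_0)/\hbar}\,a^+_{\nu,M}(z_0)\,\big(1+O(\hbar^{M-\alpha})\big).
\]
\end{proposition}

\begin{proof}
Put $A'=(A,x_0)$, $\nu'=\nu+\delta_{z_0}$, $b=b_{A'}$ and
\[
\gamma=\gamma_{\nu,M}-\gamma_{\nu',M},\qquad a^\pm=a^\pm_{\nu,M}-a^\pm_{\nu',M},\qquad f=\G\gamma.
\]
By Proposition~\ref{amplitudes}, $\gamma=O(1/z)$ and $a^\pm=O(z^{-3/2})$ at infinity. By \eqref{apm}, the function $e^{-S/\hbar}a^+$ is holomorphic on $\D$ and vanishes on $A$. The poles of $e^{S/\hbar}a^-$ in $\D$ lie in $A'$. Both statements hold with multiplicities.

On $\Gamma$ we have $|e^{(x^2/\lambda+S)/\hbar}|=e^{-\xi^2/\lambda\hbar}$. So $f$ is entire and $O(1/t)$ in vertical strips, and Laplace's method applies to $f(0)$. At $z=0$ this exponential equals $(-1)^N$, because $e^{-S/\hbar}$ is real on the positive $z$-axis, has $N$ zeros there and tends to $1$. Proposition~\ref{amplitudes} gives $f(0)=2(-1)^{|A|}+O(\hbar^M)$. By \eqref{skew},
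\begin{equation}\label{sum}
[f,b]+[b,f]=-2+O(\hbar^M).
\end{equation}
We evaluate the two pairings separately.

\emph{Step 1: The pairing $[b,f]$ is negligible.} The function
\[
e^{S/\hbar}\,\psi_{A'}\prod_{\sigma_i=-1}\frac{z-z_i}{z+z_i}
\]
is holomorphic and bounded on $\D$. By \eqref{bounds} and $U|_\Gamma=0$ it is $O(N^\alpha)$ on $\Gamma$, hence on $\D$. So $\psi_{A'}$ has type $(O(N^\alpha),0)$. Near the deleted points we use the maximum principle on discs of radius $O(\hbar)$ to see this.

Fubini's theorem and \eqref{J} give
\[
2\pi\ii\,[b,f]=\int_\Gamma\J\psi_{A'}\;e^{S/\hbar}\gamma\,dx.
\]
Move the contour to $\Re z=\delta$, apply \eqref{LB1} and integrate by parts. Since $\mathsf{L}_M^t\gamma=a^-+O(\hbar^M\langle z\rangle^{-3/2})$ on this line, we obtain
\[
2\pi\ii\,[b,f]=\int_{\Re z=\delta}\psi_{A'}\,e^{S/\hbar}a^-dx+O(\hbar^{M-\alpha}).
\]
The integrand is holomorphic and $O(z^{-3/2})$ for $\Re z\ge\delta$. Thus $[b,f]=O(\hbar^{M-\alpha})$.

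\emph{Step 2: Restoring the zeros.} Let $k_1=\B[t^{-1/2}f]=\J\B\G\gamma$. Lemmas~\ref{LA} and~\ref{LB} and Proposition~\ref{amplitudes} give
\begin{equation}\label{match}
k_1=e^{-S/\hbar}\big(a^++O(\hbar^{M-\alpha}\langle z\rangle^{-3/2})\big)\qquad\text{for }\delta\le\Re z\le2\delta.
\end{equation}
Let $\chi$ be a smooth function of $\Re z$ which is $1$ for $\Re z\ge2\delta$ and $0$ for $\Re z\le\delta$, extended by zero outside $\D$. Put $D=\chi\,(e^{-S/\hbar}a^+-k_1)$. Then $\bar\partial D$ is supported in the strip where \eqref{match} holds.

The function $\hat Q=Q-U1_{\D}$ is $C^1$ across $\Gamma$. Its Laplacian is $2/\lambda$ outside $\D$ and $2\pi\mu$ in $\D$. By Lemma~\ref{geom}, $\hat Q\le p_-^2/\lambda$. Let $n_+$ be the number of appended points in $A$, and let $\kappa_0=2n_++3/2$. Choose a smooth $\theta$, interpolating by a cutoff in $p$, with
\[
\theta=e^{-p}-\kappa_0\log|x+p_0+3|\quad(p\ge-p_0-1),\qquad
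\theta=p-\kappa_0\log\langle x\rangle\quad(p\le-p_0-2).
\]
Its Laplacian is bounded. For large $N$ the weight
\[
\varphi=\frac{2\hat Q}\hbar+2\sum_{\sigma_i=+1}\log|x-R(z_i)|+\theta
\]
therefore satisfies $\Delta\varphi\ge\min(1,e^{-p})$. On the strip, $e^{-\varphi}$ is comparable to $\langle x\rangle^{3/2}|e^{S/\hbar}|^2$. H\"ormander's theorem and \eqref{match} yield $D'$ with
\begin{equation}\label{L2}
\bar\partial D'=\bar\partial D,\qquad\int|D'|^2e^{-\varphi}=O(\hbar^{2M-\alpha}).
\end{equation}
Then $k_2=D-D'$ and $k=k_1+k_2$ are entire.

For $\Re z>2\delta$ we have $k=e^{-S/\hbar}a^+-D'$, and $D'$ is holomorphic there. The singularities of $\varphi$ force $D'$ to vanish on $E$ and on the appended points, with multiplicities. So $k$ vanishes on $A$. Apply the mean value inequality to $D'e^{S/\hbar}/\prod_{\sigma_i=+1}(x-R(z_i))$ on a fixed disc around $x_0$. Since $a^+_{\nu',M}(z_0)=0$ and $|a^+_{\nu,M}(z_0)|\ge c\prod_{\sigma_i=+1}|x_0-R(z_i)|$, we get
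\begin{equation}\label{kx0}
k(x_0)=e^{-S(z_0)/\hbar}\,a^+_{\nu,M}(z_0)\,\big(1+O(\hbar^{M-\alpha})\big).
\end{equation}
The mean value inequality also gives $D'=O_\hbar(|x|^{-3/4})$ for $\Re x\ge1$. Hence $k$ belongs to the Hardy space of that half-plane.

\emph{Step 3: The pairing $[f,b]$.} Both terms of $D$ obey the bound \eqref{LB2} with $\kappa=1$ and $B=O(N^\alpha)$. Together with \eqref{L2} this shows
\[
\int|k_2|^2\langle\xi\rangle^{3/2}e^{|p|-2Q/\hbar}=O(\hbar^{2M-\alpha}).
\]
On a disc of radius $\sqrt\hbar$ the function $Q/\hbar$ is affine up to $O(1)$. So the mean value inequality gives $k_2=O(\hbar^{M-\alpha}\langle\xi\rangle^{-3/4}e^{Q/\hbar-|p|/2})$. Define
\[
h_2(t)=\frac1{\sqrt{\pi\lambda\hbar}}\int_{\mathbb{R}}e^{-r^2/\lambda\hbar}k_2(t+r)\,dr.
\]
For $|\Re t|\le\lambda\hbar/8$ the integral converges, and $h_2=O(\hbar^{M-\alpha}\langle t\rangle^{-3/4})$.

Write functions that are square integrable on vertical lines as two-sided Laplace transforms. Then $\B$ is the multiplier $e^{-\tau r^2}$, and the last integral is the multiplier $e^{\tau r^2}$. Hence $\B h_2=k_2$ and $\B[t^{-1/2}f+h_2]=k$. These multipliers preserve supports. By the Paley--Wiener theorem, $t^{-1/2}f+h_2$ therefore extends to a Hardy function on $\Re t\ge\lambda\hbar/16$. By the Phragm\'en--Lindel\"of principle it is $O_\hbar(|t|^{-3/4})$ there. Proposition~\ref{bilinear} applies to $h=f+t^{1/2}h_2$ and gives
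\[
[f,b]=-\frac{2k(x_0)}{\psi_A(x_0)}-[t^{1/2}h_2,b].
\]
Move the contour of the last pairing to the imaginary axis. By \eqref{bounds} it is $O(\hbar^{M-\alpha})$. With Step 1 and \eqref{sum} we obtain $k(x_0)/\psi_A(x_0)=1+O(\hbar^{M-\alpha})$. Now use \eqref{kx0}.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}

We may assume that $N$ is large, because both sides are bounded for bounded $N$. Let $x_i=R(z_i)$ vary in an interval of fixed length around $E_{q_i}$. Let $A$ be obtained from $E$ by deleting $E_{q_1},\dots,E_{q_n}$ and appending $x_2,\dots,x_n$. Put $\nu'=\sum_i(\delta_{z_i}-\delta_{\varepsilon_{k_i}})$ and
\[
\tilde Y(\nu)=\sum_{g\ge0,\;m\ge1}\frac{\hbar^{2g-2+m}}{m!}\,\tilde F_{g,m}(\nu^{\otimes m}).
\]
Apply Proposition~\ref{wave} with $x_0=x_1$, divide by $\prod_{a\in A}(x_1-a)$ and take logarithms. By \eqref{apm} and continuity,
\begin{equation}\label{logs}
\log\frac{Z(A,x_1)}{Z(A)}-\tilde Y_M(\nu')+\tilde Y_M(\nu'-\delta_{z_1})-\tfrac12\log2=O(\hbar^{M-\alpha})
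\end{equation}
on the whole box.

The derivatives of $\log Z$ with respect to the $x_i$ are, up to sign, cumulants of the variables $N(\Phi^2)_{jj}$. By Corollary~\ref{apriori}, those of order at most $2n$ are $O(N^\alpha)$. The derivatives of the $\tilde F_{g,m}$ are uniformly bounded on the box by Proposition~\ref{structure}(c). For $\tilde F_{0,1}$ this follows from the maximum principle on $\D$. The interpolation inequality $\|\cdot\|_{C^n}\le C\|\cdot\|_{C^0}^{1/2}\|\cdot\|_{C^{2n}}^{1/2}$ now shows that $\partial_{x_1}\cdots\partial_{x_n}$ of the left side of \eqref{logs} is $O(\hbar^{M/2-\alpha})$.

The terms $\log Z(A)$ and $\tilde Y_M(\nu'-\delta_{z_1})$ do not depend on $x_1$. At $x_i=E_{q_i}$ each difference $\delta_{z_i}-\delta_{\varepsilon_{k_i}}$ vanishes. So only the terms of $\tilde Y(\nu')$ that contain every difference exactly once contribute to the mixed derivative. They give $\sum_g\hbar^{2g-2+n}\partial_{x_1}\cdots\partial_{x_n}\tilde F_{g,n}$. Multiply by $(-1)^nN^{n-2}$, compare \eqref{Omega} with \eqref{Omegagn}, and take $M$ large.\qed

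\section{Conclusion and Outlook}

On every positive curve, the forms produced by \eqref{recursion} are the asymptotic coefficients of the matrix integral, and they obey blobbed topological recursion. The two pairings in \eqref{sum} correspond to the two halves of the recursion. They use that $a^+$ and $a^-$ extend to the right half-plane, while both come from one amplitude $\gamma$ that is regular at $z=0$. Positivity of the curve enters through its injectivity and Lemma~\ref{geom}. Positivity of $E$ is used only for the ribbon graph series, from which the formal identities are continued.

Several questions remain open. Our constants depend on $K$, so the theorem covers the field theory at a fixed cutoff but does not remove the cutoff. We have not estimated their growth in $G$, nor treated the cumulants with boundaries. The identities of Section~\ref{sec:exact} hold for all real $E$. They may therefore also apply at $\varepsilon_1\to0$ and in the split phases, where other approximate solutions are needed. Finally, one would like to compare \eqref{recursion} in all genera with the construction of \cite{HLW}.

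\appendix

\section{Proofs for Section~\ref{sec:main}}\label{app}

\begin{proof}[Proof of Lemma~\ref{LA}]
The exponential in the second integral of \eqref{G} has modulus
\[
\exp\frac1\hbar\Big(Q(x)+U(x')-\frac{|x-\bar x'|^2}{2\lambda}\Big).
\]
Since $U=0$ on $\Gamma$ and $\Gamma$ is symmetric under conjugation, this gives
\begin{equation}\label{far}
\B\G\gamma=O\big(\hbar^{-1/2}\langle\xi\rangle^{-1}e^{(Q-\dist(x,\Gamma)^2/4\lambda)/\hbar}\big).
\end{equation}

For $|\Re z|\le\delta_0$ move the contour to the line $z'=-z+\ii r$, $r\in\mathbb{R}$. Let $\phi(r)=U(x')-|x-\bar x'|^2/2\lambda$. Then $\phi'(0)=0$, because $z'=-z$ is a saddle. If $\Re z=0$, then $\phi(r)\le-cr^2$, because $R$ is bi-Lipschitz. By uniform continuity there is $r_0>0$ such that $\phi''\le-c$ for $|r|\le r_0$ and $\delta_0$ small. For $|r|\ge r_0$ we have $\phi(r)\le C\delta_0^2-cr^2$, while $\phi(0)\ge-C\delta_0^2$. After decreasing $\delta_0$ we obtain $\phi(r)\le\phi(0)-cr^2$ for all $r$. The derivatives of the phase are uniformly bounded near the saddle. So Laplace's method gives the expansion uniformly in $z$.

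We take $\delta_0<1/2K$. By Lemma~\ref{geom} we can fix $c_0\le1/K$ so small that both $U$ and $\dist(x,\Gamma)^2/4\lambda$ exceed $2c_0(1+p^2)$ for $\Re z\ge\delta_0$. The type of $\B\G\gamma$ then follows from the expansion for $0\le\Re z\le\delta_0$, and from \eqref{far} elsewhere.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{LB}]
Write $x'=x+2\tau r=p'+\ii\xi'$. Then
\[
|e^{-rx-\tau r^2}k(x')|\le B\langle\xi'\rangle^{-\kappa}e^{(Q(x)-\Theta(x'))/\hbar},\qquad
\Theta(x')=V(x')+\frac{\xi^2-\xi'^2}\lambda.
\]
For $x_1\in\D$ consider the path which runs from $x_1$ vertically towards the real axis for a length $\min(|\xi_1|,1)$, and then horizontally to $+\infty$. Along it,
\begin{equation}\label{path}
V(x')+\frac{\xi_1^2-\xi'^2}\lambda\ \ge\ \max\Big(\min(U(x_1),c_0),\ c_0(p'_+)^2,\ \frac{|\xi_1|\,|\xi_1-\xi'|}\lambda\Big).
\end{equation}
The last two bounds are immediate from Lemma~\ref{geom}. The first holds on the vertical part by the same lemma. If the path reaches the real axis, it continues to hold because $\partial_pU=2s/\lambda>0$ for $0<z<\delta_0$ and $V\ge c_0$ beyond. Otherwise it holds on the horizontal part because $\xi_1^2-\xi'^2\ge1$ there. Deform the integral \eqref{J} to this path with $x_1=x$ and average the three bounds. This proves \eqref{LB2}.

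Now take $\delta$ so small that $U\le c_0$, and hence $V=U$, for $0\le\Re z\le4\delta$. On this strip the amplitude $a=e^{S/\hbar}k$ is $O(B\langle\xi\rangle^{-\kappa})$. Also $\Theta=\Re(x'^2/\lambda+S(x'))$ up to a constant, and this function grows at the rate $2|s|/\lambda$ in the direction $\bar s/|s|$. For $\delta\le\Re z\le2\delta$ we have $|s|\ge c|z|$ and $s\notin(-\infty,0]$.

We start the path with a segment of length $c_1\delta$ in the direction $\bar s/|s|$. Here $c_1$ is so small that the segment stays in $\delta/2\le\Re z\le3\delta$ and that the rate of growth stays above $|s|/\lambda$. From its end point $x_1$ we continue as before. By \eqref{path}, $\Theta\ge U(x)+c_1\delta|s|/\lambda$ on the continuation, and $\Theta$ grows quadratically as $p'\to\infty$. The continuation thus contributes $O(B\langle\xi\rangle^{-\kappa}e^{-c|s|/\hbar})$ to $e^{S/\hbar}\J k$.

On the segment, the integrand of $e^{S/\hbar}\J k$ is
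\[
\pi^{-1/2}r^{-1/2}e^{-rs}\cdot\exp\Big(-\tau r^2-\frac{S(x+2\tau r)-S(x)-2\tau rw}\hbar\Big)\,a(x+2\tau r),
\]
with $rs>0$. Expand the factor after the dot in $\hbar$, keeping $r$ and the function $a$ fixed. By Cauchy's estimates the remainder of order $M$ is $O(B\langle\xi\rangle^{-\kappa}\hbar^M\langle r\rangle^{2M}e^{rs/2})$. Its integral is $O(B\langle\xi\rangle^{-\kappa}\hbar^M|s|^{-1/2})$. Extending the integrals of the main terms to the whole ray gives $\mathsf{L}_Ma$, with an exponentially small error. This proves \eqref{LB1}.
\end{proof}

\end{document}
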